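\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}
\title{Nested log-periodicity: quantization of the preferred scaling factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The preferred scaling factor $\lambda$ of financial log-periodicity has been conjectured, on empirical grounds, to be common to a bubble and its sub-bubbles and to lie close to 2. It is proved here that nesting itself quantizes this factor. If a singular price pattern obeys discrete scaling laws about two different critical times, up to smooth terms and on a sufficiently long common window, then the two scaling factors are powers of one integer and the two exponents coincide. A factor between 1 and 3 is therefore exactly 2. No form of the log-periodic modulation and no hierarchy of traders is assumed. It is also shown that:

\noindent (i) for rougher correction terms the admissible factors form an explicit discrete set of Pisot numbers, all of which occur;

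\noindent (ii) for an integer factor the pattern is necessarily of Weierstrass type, with a dense set of critical times at which a bubble turns into an anti-bubble with the same $\lambda$;

\noindent (iii) if the laws hold only within an error $\varepsilon$, a factor near 2 is locked to 2 within $O(\varepsilon^{1/\alpha})$, where $\alpha$ is the critical exponent, and this rate is optimal.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The log-periodic description of speculative bubbles~\cite{SJB,FF} rests on discrete scale invariance. With $x=T_c-T$ denoting the time left to the critical point, a price observable $F$ is taken to satisfy
\begin{equation}
F(x)=\gamma F(x/\lambda)+g(x),\qquad \gamma=\lambda^{\alpha},
\label{rg}
\end{equation}
where $g$ is the regular part familiar from the renormalization group~\cite{SJB,GS}. For $g=0$ the solutions are
\begin{equation}
F(x)=x^{\alpha}P(\ln x/\ln\lambda),
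\label{lp}
\end{equation}
with $P$ of period one. Nothing in Eq.~(\ref{rg}) restricts $\lambda$.

Dro\.zd\.z, Gr\"ummer, Ruf and Speth~\cite{DGRS}, building on Ref.~\cite{DRSW}, proposed that such patterns are nested, so that a bubble may carry a ``super-bubble'' with its own critical time, and that one value $\lambda\approx2$ governs them all. Later support came from the Lomb analysis of nested structures~\cite{Bart} and from the oil and currency markets, where fitted values between 2.01 and 2.03 were reported~\cite{WDO}. Other fits give different values, for instance $\lambda\approx1.73$ in Ref.~\cite{ZS}, and the statistical significance of log-periodicity remains disputed~\cite{Feig}. Theory has produced the number 2 only in particular models, through period doubling of growing cracks~\cite{HOSS} or a mean-field limit on hierarchical lattices~\cite{Sorn}. The Weierstrass-type series
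\begin{equation}
G(x)=\sum_{n\ge0}\gamma^{-n}\varphi(\lambda^n x)
\label{wei}
\end{equation}
serves as the prototype of a nested pattern~\cite{GS,DRSW,Bart,ZS}, but there both its form and the value of $\lambda$ are inputs.

Below, the uniqueness of the scaling factor up to powers, its quantization and the form (\ref{wei}) are derived from a precise version of the nesting postulate. Several ideas are borrowed. Ren and Shen~\cite{RS} introduced ``regulating periods'', the shifts that change a function only by a smooth one. For the series (\ref{wei}) with integer $\lambda$ they showed that roughness excludes small ones, and Section~6 uses the same principle. Almost periodic Fourier analysis of such series goes back to Ref.~\cite{KMY}. Pisot numbers are known to arise for self-similar quasicrystals~\cite{BT} and for uniformly discrete sets containing several similar copies of themselves~\cite{BM}, and the relation found between the two factors resembles Cobham's theorem~\cite{Cob}. The main theorem here starts instead from an arbitrary continuous function, with no periodicity or discreteness given. No market data are analysed.

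\section{Bubble and super-bubble on a common window}

Write $D_\eta f(x)=f(x+\eta)-f(x)$ and fix $0<r\le2$. A continuous function is called \emph{regular} on a compact interval if
\begin{equation}
|D_\eta^2f(x)|\le K\eta^r
\label{reg}
\end{equation}
for some $K$, whenever $[x,x+2\eta]$ lies in that interval. This is the H\"older--Zygmund class of order $r$. For $r=2$ it means a bounded second derivative. We use its standard properties~\cite{DL}. It is preserved by affine changes of variable, by multiplication by smooth functions and by gluing along overlapping intervals, and its members are H\"older continuous of every order below $\min(1,r)$. For smooth $\chi$ supported inside the interval, Eq.~(\ref{reg}) applied to $\chi f$ with $\eta=\pi/k$ gives
\begin{equation}
\int\chi(x)f(x)e^{-ikx}dx=O(k^{-r}).
\label{decay}
\end{equation}

Let the main bubble end at $x=0$ and the super-bubble earlier, at $x=s>0$. Both are followed from $x=X>s$, each only up to its own critical time. The super-bubble is given an independent factor $\mu>1$ and exponent $\beta>0$. With $\Gamma=\mu^\beta$, $Ax=x/\lambda$ and $Bx=s+(x-s)/\mu$, the two laws read
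\begin{align}
F(x)&=\gamma F(Ax)+g_1(x), & 0\le x\le X, \label{law1}\\
F(x)&=\Gamma F(Bx)+g_2(x), & s\le x\le X. \label{law2}
\end{align}
Throughout, $\lambda>1$ and $0<\alpha<\min(1,r)$. A real continuous $F$ is called a \emph{nested pattern} if $g_1$ and $g_2$ are regular while $F$ is not regular on $[s,X]$. The last condition says that the super-bubble is really there. It holds whenever $F(x)-F(s)$ has a nonzero leading term of the type (\ref{lp}) in $x-s$, with exponent below $\min(1,r)$.

Put
\begin{equation}
\Delta=r-\alpha,\qquad \rho=\lambda^{-\Delta}.
\end{equation}
Let $S_\Delta$ be the set of algebraic integers $\lambda>1$ all of whose other conjugates have modulus at most $\lambda^{-\Delta}$. These are Pisot numbers, and they include $2,3,4,\dots$

\medskip\noindent\textbf{Theorem 1.} \emph{Let $F$ be a nested pattern, and assume one of the following:}

\noindent (a) \emph{the common window is long, $X>s\,[1+\mu(\lambda^2-1)]$;}

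\noindent (b) \emph{the window is arbitrary, but $F$ differs by a regular function from a series (\ref{wei}) in which $\varphi$ is a finite sum of sinusoids of any periods.}

\noindent\emph{Then $\beta=\alpha$, $\mu^q=\lambda^p$ for some positive integers $p,q$, and $\lambda,\mu\in S_\Delta$. Conversely, for every $\lambda\in S_\Delta$ and all $0<s<X$ there is a nested pattern with $\mu=\lambda$.}
\medskip

Case (a) is the model-free one. Near $\lambda=\mu=2$ it asks for a window longer than about $7s$.

The set $S_\Delta$ is sparse. If $\lambda\in S_\Delta$ has minimal polynomial $Q$ of degree $d$, then $1\le|Q(0)|\le\lambda^{1-(d-1)\Delta}$, so
\begin{equation}
d\le1+1/\Delta .
\end{equation}
Bounded degree and bounded conjugates leave finitely many values in each bounded interval. More specifically:
\begin{itemize}
\item For $\Delta>1$ only integers remain. This includes $r=2$ with any $0<\alpha<1$. Thus $1<\lambda<3$ implies $\lambda=2$ and $\mu\in\{2,4,8,\dots\}$.
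\item For $\Delta>1/2$ one has $d\le2$. The two smallest quadratic Pisot numbers are $(1+\sqrt5)/2\approx1.618$ and $1+\sqrt2\approx2.414$, and the only admissible value strictly between them is 2.
\item For every $\Delta>0$, either $\lambda=2$ or $|\lambda-2|\ge3^{-1/\Delta}$. Indeed, for $\lambda\ne2$ one has $1\le|Q(2)|\le3^{d-1}|\lambda-2|$.
\end{itemize}

\section{Emergence of a hidden period}

The proof works with the fine-scale Fourier amplitudes of $F$. For smooth $\chi$ supported in $(0,X)$ with $\int\chi=1$, define
\begin{equation}
I_n(\xi;\chi)=\gamma^n\int\chi(x)F(x)e^{-i\lambda^n\xi x}dx .
\end{equation}
Suppose $\chi$ is supported in $(s,X)$, and put $\tilde\chi=\mu\,\chi\circ B^{-1}$, which also has integral one. Substituting $y=Bx$ in Eq.~(\ref{law2}) and applying Eq.~(\ref{decay}) to $g_2$ gives, for $\xi>0$,
\begin{equation}
I_n(\xi;\chi)=\Gamma e^{i\lambda^n\xi(\mu-1)s}I_n(\mu\xi;\tilde\chi)+O(\rho^n).
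\label{second}
\end{equation}
Denote by $\|\cdot\|$ the distance to the nearest integer.

\medskip\noindent\textbf{Lemma.} \emph{Under} (a) \emph{or} (b), \emph{for every $\xi>0$ the limit $c(\xi)=\lim_nI_n(\xi;\chi)$ exists and is independent of $\chi$. It is not identically zero, and}
\begin{equation}
\sum_{\pi/\lambda\le\xi<\pi}|c(\xi)|^2<\infty .
\label{bessel}
\end{equation}
\emph{There is a $t>0$ such that}
\begin{equation}
\|t\xi\lambda^n\|=O(\rho^n)\quad\text{whenever } c(\xi)\ne0 .
\label{phase}
\end{equation}

Case (a) is established in four steps, and case (b) afterwards.

\medskip\noindent\emph{Step 1: the two scalings produce a shift.} The maps $BA$ and $AB$ have the same slope and differ by a constant,
\begin{equation}
BAx-ABx=\tau,\qquad \tau=s(1-1/\lambda)(1-1/\mu).
\end{equation}
Let $h(y)=F(y+\tau)-F(y)$. For $\lambda s\le x\le X$ the two laws can be applied in either order, and subtracting the results gives
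\begin{equation}
\gamma\Gamma\,h(ABx)=g_2(x)+\Gamma g_1(Bx)-g_1(x)-\gamma g_2(Ax).
\label{comm}
\end{equation}
Hence $h$ is regular on $[y_0,y_1]$, where
\[
y_0=AB(\lambda s)=s-\tau>0,\qquad y_1=ABX .
\]
Note that $y_1+\tau=BAX\le X$. Condition (a) is equivalent to
\begin{equation}
y_1>\lambda s=\lambda(y_0+\tau).
\label{overlap}
\end{equation}

\noindent\emph{Step 2: magnification.} Fix $\eta\in[1,\lambda]$. The constants $C$ below do not depend on $\eta$, and all indices are taken large enough that $\lambda^n(y_1-\lambda s)\ge2\lambda$. For $0\le x\le\lambda^nX-2\eta$ put
\[
V_n(x)=\gamma^n\,(D^2_{\eta/\lambda^n}F)(x/\lambda^n).
\]
By Eq.~(\ref{law1}), $V_n-V_{n+1}$ is the same expression with $g_1$ in place of $F$, so it is at most $C\rho^n$ in modulus. Therefore $V_n$ converges to a continuous function $V$ on $[0,\infty)$, and
\begin{equation}
|V-V_n|\le C\rho^n
\label{conv}
\end{equation}
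on the domain of $V_n$. Let $\tau_n=\lambda^n\tau$ and $E_n(x)=|V(x+\tau_n)-V(x)|$. Regularity of $h$ and Eq.~(\ref{conv}) give
\begin{equation}
E_n(x)\le C\rho^n\quad\text{for }\lambda^ny_0\le x\le\lambda^ny_1-2\eta .
\label{local}
\end{equation}

\noindent\emph{Step 3: from one window to all.} Since shifts commute,
\begin{equation}
|E_n(z+\tau_m)-E_n(z)|\le E_m(z)+E_m(z+\tau_n).
\label{swap}
\end{equation}
Fix $n$. For $m\ge n$ let $M_m$ be the supremum of $E_n$ on $[\lambda^ny_0,\lambda^my_1-2\eta]$. Take a point between $\lambda^my_1-2\eta$ and $\lambda^{m+1}y_1-2\eta$, and subtract $\tau_{m+1}$ until it first falls to or below $\lambda^my_1-2\eta$. This takes at most $\lceil y_1/\tau\rceil$ subtractions. By Eq.~(\ref{overlap}) and the choice of indices, every point $z$ so obtained satisfies
\[
z\ge\lambda^my_1-2\eta-\tau_{m+1}\ge\lambda^{m+1}y_0 .
\]
Also $z+\tau_n\le z+\tau_{m+1}\le\lambda^{m+1}y_1-2\eta$. Thus Eq.~(\ref{local}), with index $m+1$, applies at both $z$ and $z+\tau_n$, and Eq.~(\ref{swap}) yields $M_{m+1}\le M_m+C\rho^{m+1}$. Summing over $m$,
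\begin{equation}
E_n(x)\le C\rho^n\quad\text{for all }x\ge\lambda^ny_0 .
\label{right}
\end{equation}

Now let $\lambda^my_0\le x<\lambda^{m+1}y_0$ with $m<n$. For $j=m,\dots,n-1$ in turn, add $\tau_j$ to the point $\lceil(\lambda-1)y_0/\tau\rceil$ times. After stage $j$ the point is at least $\lambda^{j+1}y_0$. By Eqs.~(\ref{swap}) and (\ref{right}), stage $j$ changes $E_n$ by at most $C\rho^j$. At the final point Eq.~(\ref{right}) applies, so $E_n(x)\le C\rho^m$. Altogether, for all large $n$ and $x$,
\begin{equation}
E_n(x)\le C(\rho^n+x^{-\Delta}).
\label{global}
\end{equation}

\noindent\emph{Step 4: almost periodicity.} By Eq.~(\ref{global}),
\[
|V(x+\tau_{n+1})-V(x+\tau_n)|\le E_n(x+\tau_{n+1})+E_{n+1}(x+\tau_n)\le C\rho^n
\]
for large $n$, locally uniformly in real $x$. Hence $U(x)=\lim_nV(x+\tau_n)$ exists and is continuous on the whole line. Passing to the limit in Eq.~(\ref{global}) gives
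\begin{equation}
|U(x)-V(x)|\le Cx^{-\Delta}\ \ (x\text{ large}),\qquad
\sup_x|U(x+\tau_m)-U(x)|\le C\rho^m .
\label{ap}
\end{equation}
Consider the finite sums $\pm\sum_{j\ge m}d_j\tau_j$ with integers $0\le d_j\le\lambda$. By the greedy algorithm they meet every closed interval of length $\tau_m$. By Eq.~(\ref{ap}), a shift by any of them changes $U$ by at most $C\rho^m$. So $U$ is almost periodic in the sense of Bohr.

Such a function is a uniform limit of trigonometric polynomials. The mean values $a_\eta(\xi)$ of $U(x)e^{-i\xi x}$ exist, are square summable, and all vanish only if $U=0$~\cite{Bes}. For any fixed $x_0>0$, Eqs.~(\ref{conv}) and (\ref{ap}) give
\begin{equation}
\gamma^nD^2_{\eta/\lambda^n}F(x)=U(\lambda^nx)+O(\rho^n),\qquad x_0\le x\le X-2\eta/\lambda^n .
\label{link}
\end{equation}
Integrate this against $\chi(x)e^{-i\lambda^n\xi x}$. The right side tends to $a_\eta(\xi)$, as one sees first for trigonometric polynomials. On the left, move the differences from $F$ to the other factor. Since $\chi$ is Lipschitz, the result is
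\[
(e^{i\xi\eta}-1)^2I_n(\xi;\chi)+O(\gamma^n\lambda^{-n}),
\]
and the error vanishes because $\alpha<1$. For $\xi=0$ this shows $a_\eta(0)=0$. For $\xi>0$, choosing $\eta$ with $e^{i\xi\eta}\ne1$ shows that $c(\xi)$ exists and is independent of $\chi$. Then, for every $\eta\in[1,\lambda]$,
\begin{equation}
a_\eta(\xi)=(e^{i\xi\eta}-1)^2c(\xi).
\end{equation}
Taking $\eta=1$ proves Eq.~(\ref{bessel}).

If $c$ vanished identically, the real function $U$ would vanish for every $\eta$. Equation~(\ref{link}) would then make $F$ regular on $[s,X]$, contrary to assumption. Finally, Eq.~(\ref{ap}) implies $|a_\eta(\xi)|\,|e^{i\xi\tau_m}-1|\le C\rho^m$, which is Eq.~(\ref{phase}) with $t=\tau/2\pi$. This completes case (a).

\medskip\noindent\emph{Case} (b). Write $\varphi(x)=\sum_\zeta\varphi_\zeta e^{i\zeta x}$, a finite sum, and set $c(\xi)=\sum_{j\in\mathbb Z}\gamma^j\varphi_{\lambda^j\xi}$. For large $n$ the amplitude of the series (\ref{wei}) at frequency $\lambda^n\xi$ is exactly $\gamma^{-n}c(\xi)$. Its nonzero frequencies lie on finitely many geometric progressions of ratio $\lambda$. Hence those other than $\lambda^n\xi$ are at a distance at least of order $\lambda^n$ from it. The Fourier transform of $\chi$ decays faster than any power, so, with Eq.~(\ref{decay}) for the regular remainder,
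\begin{equation}
I_n(\xi;\chi)=c(\xi)+O(\rho^n).
\label{rate}
\end{equation}
The sum (\ref{bessel}) has finitely many nonzero terms. If $c$ vanished identically, the series would be a trigonometric polynomial and $F$ would be regular. For $c(\xi)\ne0$, insert Eq.~(\ref{rate}) into Eq.~(\ref{second}) and compare two consecutive values of $n$. This gives
\[
e^{i\lambda^n\xi(\lambda-1)(\mu-1)s}=1+O(\rho^n),
\]
which is Eq.~(\ref{phase}) with $t=(\lambda-1)(\mu-1)s/2\pi$. The Lemma is proved.

\section{Quantization of the scaling factor}

Pisot's theorem~\cite{Pisot} states that if $\lambda>1$, $\theta\ne0$ and $\sum_n\|\theta\lambda^n\|^2<\infty$, then $\lambda$ is an algebraic integer whose other conjugates lie strictly inside the unit circle, and $\theta\in\mathbb Q(\lambda)$. By the Lemma it applies to $\theta=t\xi$ whenever $c(\xi)\ne0$.

The rate in Eq.~(\ref{phase}) bounds the conjugates. Write $\theta\lambda^n=k_n+e_n$ with integers $k_n$ and $e_n=O(\rho^n)$. Let $\sum_jQ_jz^j$ be the minimal polynomial of $\lambda$, with roots $\lambda_1=\lambda,\lambda_2,\dots,\lambda_d$. The integers $\sum_jQ_jk_{n+j}=-\sum_jQ_je_{n+j}$ tend to zero and so eventually vanish. Hence $k_n=\sum_j\theta_j\lambda_j^n$ for large $n$, with $\theta_1=\lim k_n/\lambda^n=\theta$. Since the $k_n$ are rational, the $\theta_j$ are conjugates of $\theta$, and none is zero. Now $e_n=-\sum_{j\ge2}\theta_j\lambda_j^n$. Inverting the Vandermonde system for $e_n,\dots,e_{n+d-2}$ gives $\theta_j\lambda_j^n=O(\rho^n)$ for each $j\ge2$. Thus $|\lambda_j|\le\rho$, that is, $\lambda\in S_\Delta$.

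To compare the two bubbles put $w(\xi)=\xi^\alpha|c(\xi)|$. The definition of $I_n$ gives $c(\lambda\xi)=c(\xi)/\gamma$, and Eq.~(\ref{second}) gives $|c(\mu\xi)|=|c(\xi)|/\Gamma$. Therefore
\begin{equation}
w(\lambda\xi)=w(\xi),\qquad w(\mu\xi)=\mu^{\alpha-\beta}w(\xi).
\end{equation}
By the first relation and Eq.~(\ref{bessel}), $w$ is bounded on $(0,\infty)$. Choose $\xi$ with $w(\xi)>0$. Boundedness of $w(\mu^j\xi)$ for $j$ of both signs forces $\beta=\alpha$.

All the points $\mu^j\xi$ then carry the same positive value of $w$. Bring them into $[\pi/\lambda,\pi)$ by powers of $\lambda$. By Eq.~(\ref{bessel}) only finitely many distinct points can result, so two coincide and $\mu^q=\lambda^p$. In particular $\mu$ is an algebraic integer. Both $t\xi$ and $t\mu\xi$ belong to $\mathbb Q(\lambda)$, hence so does $\mu$. Every embedding $\sigma$ of this field other than the identity satisfies $|\sigma\mu|=|\sigma\lambda|^{p/q}\le\mu^{-\Delta}$. Thus $\mu\in S_\Delta$.

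For the converse take $\lambda\in S_\Delta$, choose the time unit so that $s=1$, and let
\begin{equation}
F(x)=\sum_{n\ge0}\gamma^{-n}\cos(2\pi\lambda^nx).
\label{example}
\end{equation}
Then $g_1(x)=-\gamma\cos(2\pi x/\lambda)$ is smooth. The sums $\sum_j\lambda_j^n$ are integers, so $\|\lambda^n\|\le(d-1)\rho^n$. The $n$-th term of $F(1+x)-F(x)$ is thus a sinusoid of frequency $2\pi\lambda^n$ and amplitude $O(\lambda^{-nr})$. For $r<2$ the second differences of the sum are bounded by
\[
C\sum_n\lambda^{-nr}\min(1,\lambda^{2n}\eta^2)=O(\eta^r).
\]
For $r=2$ the factor $\lambda$ is an integer and the sum vanishes. With $\mu=\lambda$ and $\beta=\alpha$, it follows that $g_2(1+x)=F(1+x)-\gamma F(1+x/\lambda)$ differs from $g_1(x)$ by a regular function. Finally $c(2\pi)=1/2$, whereas regularity of $F$ on any interval would give $c=0$ by Eq.~(\ref{decay}). Theorem~1 is proved.

Some condition like (a) or (b) is indispensable. Suppose $X\le\lambda s$, and take any $\lambda,\mu>1$ and $0<\alpha,\beta<\min(1,r)$. Let $f$ vanish for $x\le s$. For $x>s$ let it be $(x-s)^\beta\cos[2\pi\ln(x-s)/\ln\mu]$ times a smooth cutoff that equals one near $s$ and vanishes from $X$ on. For $F(x)=\sum_{n\ge0}\gamma^{-n}f(\lambda^nx)$ one finds $g_1=0$ on $[0,X]$ and $F=f$ on $[s,X]$. The function $g_2$ vanishes near $s$ and is smooth elsewhere. This is a nested pattern with unrelated parameters. In general, then, the super-bubble law constrains $\lambda$ only if it reaches back over more than one period of the main oscillation.

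\section{Looking between the critical times}

An integer factor also determines the form of the pattern.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $F$ be a nested pattern satisfying} (a), \emph{with $\lambda$ an integer, as is automatic for $\Delta>1$. Then there is a regular $\tau$-periodic $\varphi$ such that $F$ differs from the series (\ref{wei}) by a function regular on every $[x_0,X]$, $x_0>0$. At every point $x_*=j\tau/\lambda^k$ of $(0,X)$, with integers $j,k\ge0$,}
\begin{equation}
F(x_*\pm u)=u^\alpha P_\pm(\ln u/\ln\lambda)+\text{a regular function of }u
\label{sub}
\end{equation}
\emph{for small $u\ge0$. The functions $P_\pm$ have period one, do not depend on $x_*$, and are not twice continuously differentiable on any interval.}
\medskip

To see this, note that Eqs.~(\ref{conv}) and (\ref{global}) give
\[
\gamma^n|D^2_{\eta/\lambda^n}h(y)|\le E_n(\lambda^ny)+C\rho^n=O(\rho^n)
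\]
for $y\ge x_0$. So $h$ is regular on every $[x_0,X-\tau]$. Choose a smooth $\psi$ supported in $(0,X)$ with $\sum_k\psi(x+k\tau)=1$, and define the $\tau$-periodic function $G(x)=\sum_k(\psi F)(x+k\tau)$. The difference
\[
G(x)-F(x)=\sum_k\psi(x+k\tau)\,[F(x+k\tau)-F(x)]
\]
is regular on every $[x_0,X]$, since each bracket is a finite sum of translates of $\pm h$.

As $\lambda$ is an integer, $\varphi(x)=G(x)-G(\lambda x)/\gamma$ is $\tau$-periodic. By Eq.~(\ref{law1}) it is regular on $[x_0,X/\lambda]$. For small $x_0$ this interval is longer than a period, because $X/\lambda\ge y_1>\tau$. Hence $\varphi$ is regular everywhere, and iterating its definition gives Eq.~(\ref{wei}).

A shift by $x_*$ changes only the first $k$ terms of that series, so $G(x_*+x)-G(x)$ is regular. Next, let
\[
W(x)=\sum_{n\in\mathbb Z}\gamma^{-n}[\varphi(\lambda^nx)-\varphi(0)] .
\]
The sum converges because $\varphi$ is bounded and H\"older continuous of some order above $\alpha$. The terms with $n<0$ add up to a regular function, since $r>\alpha$. Thus $W-G$ is regular, and $W(\lambda x)=\gamma W(x)$ gives Eq.~(\ref{sub}). Because $c$ is nonzero and independent of $\chi$, $F$ is regular on no subinterval of $(0,X)$. The same then holds for $G$ and $W$ on the whole line, which proves the claim about $P_\pm$.

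For $\lambda=\mu=2$ one has $\tau=s/4$. The points $x_*$ are then the dyadic multiples of $s$, among them $s$ itself and the midpoint of the two critical times. At each of them an accelerating and a decelerating phase meet, with the same factor and exponent. Such synchronization was reported empirically in Ref.~\cite{DGRS}. Here it follows although only accelerating laws were assumed. The roughness of $P_\pm$ also shows that no finite number of log-periodic harmonics can be exact.

\section{Locking at finite accuracy}

Real prices resolve only finitely many scales, so the laws can at best hold approximately. Keep condition (a), but assume only
\begin{equation}
|D_\eta^2g_i|\le K\eta^r+\varepsilon,\qquad i=1,2 .
\label{noisy}
\end{equation}
This allows for any bounded noise. Let $J=[\lambda s,y_1+\tau]$, an interval longer than $\tau$. Let $\Omega(\eta)$ be the supremum of $|D_\eta^3F(z)|$ over all $[z,z+3\eta]\subset J$, taken as zero if there is no such $z$.

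\medskip\noindent\textbf{Theorem 3.} \emph{Let $m$ be the integer nearest to $\lambda$, and put $\ell=|\lambda-m|\tau$ and $M=4(\gamma+m)+2$. Then}
\begin{equation}
\Omega(\ell)\le M\,[K(\lambda\mu\ell)^r+\varepsilon].
\label{lock}
\end{equation}
\emph{Suppose also that $\Omega(\eta)\ge a\eta^\alpha-\varepsilon$ for $0<\eta\le\eta_0$, with $a>0$. Then either}
\begin{equation}
\ell>\min\left\{\eta_0,\left[\frac{a}{2MK(\lambda\mu)^r}\right]^{1/\Delta}\right\}
\qquad\text{or}\qquad
\ell\le\left[\frac{2(M+1)\varepsilon}{a}\right]^{1/\alpha}.
\label{dich}
\end{equation}

The derivation is short. Put $b=K(\lambda\mu\ell)^r+\varepsilon$. By Eq.~(\ref{comm}) and $\gamma,\Gamma>1$, second differences of $h$ on $[y_0,y_1]$ with step at most $\ell$ are bounded by $4b$. Consider the identities
\begin{align*}
F(y+\lambda\tau)-F(y)&=\gamma h(y/\lambda)+g_1(y+\lambda\tau)-g_1(y),\\
F(y+m\tau)-F(y)&=\sum_{j=0}^{m-1}h(y+j\tau).
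\end{align*}
For $y=z-\min(\lambda,m)\tau$ their difference is $\pm D_\ell F(z)$. If $[z,z+3\ell]\subset J$, then $y\ge\lambda y_0$ and $y+2\ell+\max(\lambda,m)\tau\le y_1+\tau$. So all arguments stay within their windows when $D^2_\ell$ is applied. The result is at most $(4\gamma+2+4m)b$, which is Eq.~(\ref{lock}). If the first alternative in Eq.~(\ref{dich}) fails, then $a\ell^\alpha-\varepsilon\le a\ell^\alpha/2+M\varepsilon$, which is the second.

The roughness hypothesis is satisfied by every exact nested pattern obeying (a). Take $\chi$ supported inside $J$, take $c(\xi)\ne0$, and choose $n$ so that $k=\lambda^n\xi$ has $k\eta\in[\pi/\lambda,\pi)$. As in Step~4,
\[
\int\chi\,D_\eta^3F\,e^{-ikx}dx=(e^{ik\eta}-1)^3\gamma^{-n}I_n(\xi;\chi)+O(\eta),
\]
and the modulus of the right side is at least of order $\eta^\alpha$ for small $\eta$. Adding noise of size $\varepsilon/8$ lowers $\Omega$ by at most $\varepsilon$.

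The exponent $1/\alpha$ is optimal. Let $F$ be the series (\ref{example}) built with the factor 2, and test it with $s=1$, $\mu=2$, $\beta=\alpha$ and $\lambda=2+\delta$. This $F$ is H\"older continuous of order $\alpha$, so $2^\alpha F(x/2)-\lambda^\alpha F(x/\lambda)=O(|\delta|^\alpha)$ on $[0,X]$. Thus Eq.~(\ref{noisy}) holds with $\varepsilon=O(|\delta|^\alpha)$, while $K$, $a$ and $\eta_0$ can be chosen independently of small $\delta$.

\section{Summary}

A single discrete scaling law admits any preferred scaling factor, but two sufficiently overlapping laws do not. Together they generate a shift that changes the price pattern only by a regular term, and this restricts the factor to the discrete set $S_\Delta$. With smooth regular parts the factor is an integer, the bubble and the super-bubble share their exponent, and their factors are powers of one number. The smallest possibility is 2, and any estimate that places $\lambda$ between 1 and 3 fixes it there. Within this framework the value ``close to 2'' of Ref.~\cite{DGRS} becomes exact, and it is stable under errors at the optimal rate $\varepsilon^{1/\alpha}$.

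These results are conditional on the two laws. They do not show that markets obey them, and the integers above 2 can be excluded only by observation. Nor has condition (a) been checked for the historical examples. The Nasdaq super-bubble of Ref.~\cite{DGRS} was followed only over $X\approx2s$, so the theory applies to it only under assumption (b). The hypothesis is nevertheless open to refutation. A proposed pair of laws must satisfy Eq.~(\ref{lock}), and for exact laws with $\lambda=\mu=2$ further critical times must appear at the dyadic subdivisions of the interval between the two known ones.

\end{document}
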